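\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{fact}{Fact}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ind}{\mathrm{ind}}

\title{A short proof that the hyperelliptic configuration is indecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\in CH^g(J,1)$ be Collino's cycle on the Jacobian $J$ of a
hyperelliptic curve $C$ of genus $g\ge 3$, and let $K_t$ be its translate
by $t$. We give a short proof of the theorem of Collino and
Collino--Fakhruddin that, for very general $C$, the cycle $K-K_t$ is
indecomposable for all but countably many $t\in C$. The regulator integral
we need is nonzero because its integrand is positive, and no description of
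the Hodge structure $H^3(J)$ is required. The proof applies whenever $J$
has Picard number one.
\end{abstract}

\maketitle

\section*{Introduction}

On a nonsingular complex projective variety $X$ of dimension $g$, a class in
$CH^g(X,1)$ is given by a sum $\sum Y_i\otimes h_i$ of irreducible curves
equipped with nonzero rational functions whose divisors add up to zero. The
sums in which every $h_i$ is constant give the \emph{decomposable} classes.
A class is called \emph{indecomposable} if it is nonzero in
\[
CH^g_{\ind}(X,1;\QQ):=
\bigl(CH^g(X,1)/CH^g_{\mathrm{dec}}(X,1)\bigr)\otimes\QQ .
\]

Collino \cite{C97} found a natural cycle $K$ on the Jacobian $J$ of a
hyperelliptic curve $C$. The main theorem of \cite{C99}, numbered 2.3.1
there, says that if $C$ is very general then $K-K_t$ is indecomposable for
all but countably many $t\in C$. It is announced for $g\ge3$ and proved for
$g=3$. Collino and Fakhruddin \cite{CF} proved it for all $g\geq 3$, along
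with further results which are not our subject. We prove it for every $C$ of
genus at least $3$ whose Jacobian has Picard number one, and for every point
$t\in J$ which is not algebraic over a field of definition of $C$.

The proofs in \cite{C99} and \cite{CF} have three ingredients. The first is
the nonvanishing of the real regulator of $K$ on a primitive form. It is
obtained for general $C$ by passing from elliptic curves to bielliptic curves
of genus $2$, and then to higher genus through double covers. We replace this
by one inequality, valid on every hyperelliptic curve (2.4). The second is
the irreducibility of the primitive part of $H^3(J)$, which comes from a
theorem of Lieberman in \cite{C99} and from a computation of the Hodge group
in \cite{CF}. We do without it: \emph{any} sub-Hodge structure containing
$H^{3,0}$ supplies a suitable test form (2.3). The third is Lewis' criterion
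\cite{L97}, which is formulated by means of the coniveau filtration. Since we
now need so little from it, a direct integration takes its place (1.2). Apart
from classical algebraic geometry and Hodge theory, the proof quotes only the
fact that the real regulator is well defined.

The plan of testing a family of cycles with the real regulator is Lewis'. The
family we use and the computation in 2.2 are adapted from
\cite[2.2 and 2.5]{C99}. Spreading a relation over its field of definition is
the method of Bloch and Srinivas \cite{BS}. Rosenschon and Saito
\cite[Theorem 0.3]{RS} obtained an exceptional set of the same shape as ours
for exterior products of cycles, using arithmetic mixed Hodge structures. The
inequality in 2.4 is an instance of Chebyshev's integral inequality. In genus
$2$ the integrals which occur in it are studied in \cite{ABH}, in connection
with Beilinson's conjecture.

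For completeness, the last part recalls why a very general hyperelliptic
Jacobian has Picard number one. It also gives examples over $\QQ$.

\section{A condition of Lewis' type}

Cohomology has complex coefficients unless others are shown. We identify
classes with harmonic forms for a K\"ahler metric. On an abelian variety we
take a flat metric, so these are the translation invariant forms. A
\emph{sub-Hodge structure} is a subspace which is defined over $\QQ$ and is
the sum of its $(p,q)$ parts. Pull-backs by projections are omitted from the
notation.

\subsection{Chains and the real regulator}

An \emph{$m$-chain} on a variety $X$ over a field $F$ is an element
$\sum Y_i\otimes h_i$ of $\bigoplus_Y F(Y)^\times$, where $Y$ runs over the
irreducible subvarieties of dimension $m$. Two nonzero rational functions
$a,b$ on a subvariety $S$ of dimension $m+1$ define an $m$-chain, their
\emph{tame symbol}
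\[
\partial_S\{a,b\}=\sum_D D\otimes
\Bigl((-1)^{v_D(a)v_D(b)}\,a^{v_D(b)}/b^{v_D(a)}\Bigr)\Big|_D .
\]
Here $D$ runs over the prime divisors of the normalization of $S$, and the
result is pushed forward to $X$ by the norm. For $X$ nonsingular of dimension
$g$, the group $CH^g(X,1)$ consists of the $1$-chains with
$\sum\operatorname{div}(h_i)=0$, modulo sums of tame symbols.

Let $X$ be nonsingular and projective over $\CC$. For an $m$-chain
$Z=\sum Y_i\otimes h_i$ and a smooth $2m$-form $\Omega$ put
\[
\langle Z,\Omega\rangle:=\sum_i\int_{Y_i}\log|h_i|\;\Omega .
\]
The integrals converge absolutely.

\begin{fact}
If $\Omega$ is closed and of type $(m,m)$, then
$\langle\partial_S\{a,b\},\Omega\rangle=0$.
\end{fact}

This is the statement that the real regulator is well defined, see \cite{Be}
or \cite{L02}. It is Stokes' formula, on a resolution of $S$, for the form
$(\log|a|\,d\arg b-\log|b|\,d\arg a)\wedge\Omega$.

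\subsection{Families which are generically decomposable}

Let $J$ be a complex abelian variety and $B$ a nonsingular projective variety
of dimension $n\ge1$. We regard $\eta\otimes\nu\in H^3(J)\otimes H^{2n-1}(B)$
as the closed form $\eta\wedge\nu$ on $J\times B$.

\begin{prop}\label{vanish}
Suppose that an $(n+1)$-chain on $J\times B$ can be written as
\begin{equation}\label{family}
\mathfrak Z=\sum_i G_i\otimes u_i+(\text{tame symbols})+\mathfrak V ,
\end{equation}
where each $G_i$ dominates $B$, each $u_i$ lies in $\CC(B)^\times$, and no
component of $\mathfrak V$ dominates $B$. Then there is a sub-Hodge structure
$T\subset H^3(J)$ containing $H^{3,0}(J)$ such that
$\langle\mathfrak Z,\Omega\rangle=0$ for every
$\Omega\in T\otimes H^{2n-1}(B)$ of type $(n+1,n+1)$.
\end{prop}

\begin{proof}
For $\eta\in H^3(J)$ consider the closed current of degree $1$ on $B$
\[
\gamma_i(\eta):\ \phi\longmapsto\int_{G_i}\eta\wedge\phi .
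\]
It has type $(p-1,q-1)$ if $\eta$ has type $(p,q)$. Thus it vanishes for
$\eta$ of type $(3,0)$ or $(0,3)$. For $\eta$ of type $(2,1)$ it is a closed
current of type $(1,0)$, hence a holomorphic form, and for type $(1,2)$ it is
an antiholomorphic form. So $\gamma_i(\eta)$ is always harmonic, and it is
zero as a current as soon as its cohomology class is zero.

The map $\gamma_i:H^3(J)\to H^1(B)$ is the one induced by the correspondence
$G_i$, so it is defined over $\QQ$. Therefore $T:=\bigcap_i\ker\gamma_i$ is a
sub-Hodge structure containing $H^{3,0}(J)$.

We pair $\Omega$ with the three parts of \eqref{family}. The tame symbols give
zero by the Fact. The chain $\mathfrak V$ gives zero, because its components
have images of real dimension at most $2n-2$ in $B$, so a form of degree
$2n-1$ on $B$ pulls back to zero on them. Finally let $\eta\in T$ and
$\nu\in H^{2n-1}(B)$. Since $\gamma_i(\eta)=0$, we have
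$\int_{G_i}\psi\,\eta\wedge\nu=0$ for every smooth function $\psi$ on $B$. In
other words, the measure $\eta\wedge\nu|_{G_i}$ has direct image zero on $B$.
The function $\log|u_i|$ comes from $B$ and is integrable for this measure,
hence $\int_{G_i}\log|u_i|\,\eta\wedge\nu=0$.
\end{proof}

\section{Translates of the basic cycle}

\subsection{The configuration and the theorem}

Let $C$ be a hyperelliptic curve of genus $g\geq2$, let $w_1\ne w_2$ be
Weierstrass points, and let $f$ be a function with divisor $2w_1-2w_2$. Embed
$C$ in its Jacobian $J$ by $x\mapsto[x-w_1]$. Then $w_1$ goes to $0$ and $w_2$
to a point $\epsilon$ of order two. Carrying $f$ along to the translates of
$C$, put
\[
K:=C\otimes f+(C+\epsilon)\otimes f .
\]
The two divisors are $2(0)-2(\epsilon)$ and $2(\epsilon)-2(0)$, so $K$ defines
a class in $CH^g(J,1)$. For $t\in J$ let $K_t$ be the translate of $K$ by $t$,
and let $Z_t:=K-K_t$. When $t\in C$ this is the \emph{hyperelliptic
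configuration} of \cite{C99}.

Fix a countable algebraically closed field $k\subset\CC$ over which $C$ and
$f$ are defined.

\begin{thm}\label{main}
If $g\ge3$ and $J$ has Picard number one, then $Z_t$ is indecomposable for
every $t\in J(\CC)\smallsetminus J(k)$.
\end{thm}

The proof is completed in 2.5. The theorem of \cite{C99} follows in every
genus $g\geq 3$.

\begin{cor}
Let $C$ be a very general hyperelliptic curve of genus $g\ge3$. Then $Z_t$ is
indecomposable for all but countably many $t\in C$, and the cycles $K_t$,
$t\in C$, give uncountably many classes in $CH^g_{\ind}(J,1;\QQ)$.
\end{cor}

\begin{proof}
The Picard number is one (\ref{picard}), and $J(k)$ is countable. Translations
preserve decomposable classes and $K_t-K_{t'}$ is a translate of $Z_{t'-t}$.
So $K_t$ and $K_{t'}$ can have the same class only if $t'-t\in J(k)$.
\end{proof}

\subsection{A cycle on $J\times B$}

Let $B$ be a nonsingular projective variety of dimension $n$ and $s:B\to J$ a
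nonconstant morphism. Let $\sigma$ be the automorphism
$(x,b)\mapsto(x+s(b),b)$ of $J\times B$. The $(n+1)$-chain
\[
\mathfrak Z_s:=K\times B-\sigma_*(K\times B)
\]
has fibre $Z_{s(b)}$ over $b$. Recall that $H^3(J)=\bigwedge^3H^1(J)$, and
define a contraction map $\Phi:H^3(J)\otimes H^{2n-1}(B)\to H^2(J)$ by
\[
\Phi\bigl((\alpha_1\wedge\alpha_2\wedge\alpha_3)\otimes\nu\bigr)
:=\sum_{\mathrm{cyclic}}\Bigl(\int_B s^*\alpha_3\wedge\nu\Bigr)\,
\alpha_1\wedge\alpha_2 .
\]
It is defined over $\QQ$ and lowers Hodge types by $(n,n)$.

\begin{lem}\label{fubini}
For every $\Omega\in H^3(J)\otimes H^{2n-1}(B)$ we have
$\langle\mathfrak Z_s,\Omega\rangle=-\langle K,\Phi(\Omega)\rangle$.
\end{lem}

\begin{proof}
We may take $\Omega=\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge\nu$. The left
side is $\langle K\times B,\Omega-\sigma^*\Omega\rangle$, and
$\sigma^*\alpha_j=\alpha_j+s^*\alpha_j$ by invariance. On the product of a
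curve with $B$, only the terms with exactly two factors from $J$ survive. In
$\Omega-\sigma^*\Omega$ these are
$-\sum_{\mathrm{cyclic}}\alpha_1\wedge\alpha_2\wedge s^*\alpha_3\wedge\nu$.
Now apply Fubini's theorem.
\end{proof}

\subsection{Contraction and the Picard number}

The hypotheses on the genus and on the Picard number are used only here. We
keep the notation of 2.2.

\begin{lem}\label{contract}
Assume that $g\ge3$ and that $J$ has Picard number one. Let $T\subset H^3(J)$
be a sub-Hodge structure containing $H^{3,0}(J)$. Then every
$\tau\in H^{1,1}(J)$ with $\int_C\tau=0$ equals $\Phi(\Omega)$ for some
$\Omega\in T\otimes H^{2n-1}(B)$ of type $(n+1,n+1)$.
\end{lem}

\begin{proof}
An abelian variety of Picard number one is simple, by Poincar\'e reducibility.
So the nonzero homomorphism $\operatorname{Alb}(B)\to J$ induced by $s$ is
onto, and $s^*$ is injective on $H^1(J)$. By Poincar\'e duality, every linear
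form on $H^1(J)$ is then $\alpha\mapsto\int_Bs^*\alpha\wedge\nu$ for some
$\nu$.

Put $V:=\Phi(T\otimes H^{2n-1}(B))$, a subspace defined over $\QQ$. Let
$\alpha_1,\alpha_2\in H^{1,0}(J)$ be linearly independent. As $g\ge3$, we can
extend them to an independent triple $\alpha_1,\alpha_2,\alpha_3$ in
$H^{1,0}(J)$. Choose $\nu$ whose linear form takes the values $0,0,1$ on this
triple. Then
\[
\alpha_1\wedge\alpha_2
=\Phi\bigl((\alpha_1\wedge\alpha_2\wedge\alpha_3)\otimes\nu\bigr)\in V .
\]
Thus $V$ contains $H^{2,0}(J)$, and by conjugation $H^{0,2}(J)$. The
annihilator of $V$ in $H_2(J,\QQ)$ therefore consists of Hodge classes. By the
hard Lefschetz and $(1,1)$ theorems, the space of Hodge classes in
$H_2(J,\QQ)$ has dimension equal to the Picard number, so it is $\QQ[C]$.
Hence $\tau\in V$. Take for $\Omega$ the component of type $(n+1,n+1)$ of a
preimage of $\tau$ in $T\otimes H^{2n-1}(B)$.
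\end{proof}

\subsection{A positive integral}

\begin{prop}\label{positive}
For every hyperelliptic curve of genus $g\ge2$ there is $\tau\in H^{1,1}(J)$
with $\int_C\tau=0$ and $\langle K,\tau\rangle>0$.
\end{prop}

\begin{proof}
Let $\omega$ be a holomorphic form on $C$ with divisor $(2g-2)w_2$. Then
$f\omega$ is holomorphic too, so both are restrictions of invariant
holomorphic forms on $J$, say $\alpha|_C=\omega$ and $\beta|_C=f\omega$. For
$c>0$ put
\[
\tau:=i\,\beta\wedge\bar\beta-c^2\,i\,\alpha\wedge\bar\alpha,
\qquad\text{so that}\qquad
\tau|_C=(|f|^2-c^2)\;i\,\omega\wedge\bar\omega .
\]
Choose $c$ so that $\int_C\tau=0$. By invariance the two components of $K$
contribute equally, and so
\[
\langle K,\tau\rangle=2\int_C\log|f|\;\tau
=2\int_C\bigl(\log|f|-\log c\bigr)\bigl(|f|^2-c^2\bigr)\;
i\,\omega\wedge\bar\omega .
\]
The two factors in parentheses have the same sign, and they vanish only where
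$|f|=c$. Hence the integral is positive.
\end{proof}

\begin{rem}
If $J$ has Picard number one, then $\tau$ has integral zero on every curve in
$J$, so it pairs to zero with the decomposable cycles. Thus \ref{positive}
also reproves the indecomposability of $K$ itself \cite{C97}.
\end{rem}

\subsection{The proof of \ref{main}}

Suppose that $t\notin J(k)$ and that $Z_t$ vanishes in
$CH^g_{\ind}(J,1;\QQ)$. Then for some integer $N>0$ there is an equality of
$1$-chains on $J$
\begin{equation}\label{relation}
N Z_t=\sum_i\Gamma_i\otimes u_i+\sum_j\partial_{S_j}\{a_j,b_j\},
\qquad u_i\in\CC^\times .
\end{equation}
The finitely many data $t,\Gamma_i,u_i,S_j,a_j,b_j$ are defined over a field
$L\subset\CC$ finitely generated over $k$. Extension of the ground field is
injective on chains and commutes with tame symbols, so \eqref{relation} holds
on $J_L$.

Write $L=k(B)$ with $B$ nonsingular and projective over $k$, of dimension $n$.
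The $u_i$ become rational functions on $B$. The point $t\in J(L)$ becomes a
rational map $s$ from $B$ to $J$. It is a morphism because $J$ is an abelian
variety, and it is nonconstant because $t\notin J(k)$.

Now $J_L$ is the generic fibre of $J\times B\to B$. Taking closures identifies
its subvarieties with the subvarieties of $J\times B$ which dominate $B$, and
preserves function fields and local rings. The closure of $Z_t$ is
$\mathfrak Z_s$. So \eqref{relation} says that
\[
N\mathfrak Z_s=\sum_i\overline\Gamma_i\otimes u_i
+\sum_j\partial_{\overline S_j}\{a_j,b_j\}+\mathfrak V ,
\]
where no component of $\mathfrak V$ dominates $B$. After extending scalars
from $k$ to $\CC$, this is an expression of the form \eqref{family}.

Let $T$ be given by \ref{vanish} for $N\mathfrak Z_s$, let $\tau$ be given by
\ref{positive}, and let $\Omega$ be given by \ref{contract}. Using
\ref{fubini} we find
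\[
0=\langle N\mathfrak Z_s,\Omega\rangle=-N\langle K,\tau\rangle<0 ,
\]
a contradiction. \qed

\section{Hyperelliptic Jacobians of Picard number one}

\subsection{The very general curve}

The following statement and its proof by monodromy are classical.

\begin{prop}\label{picard}
Let $P$ be a monic polynomial of degree $2g+2\geq 6$ whose other coefficients
are algebraically independent over $\QQ$. Then the Jacobian of $y^2=P(x)$ has
Picard number one.
\end{prop}

\begin{proof}
All such polynomials are conjugate under $\operatorname{Aut}(\CC)$, so it is
enough to treat one. On the universal cover of the space of monic polynomials
with simple roots, each class in $H^2(J,\mathbb Z)$ is of type $(1,1)$ along a
closed analytic subset. Choose $P$ outside the images of those subsets which
are proper; this excludes a set of measure zero. Then monodromy preserves the
lattice $NS(J)$. It fixes the theta class $\Theta$ and preserves the form
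$\int_J h\,h'\,\Theta^{g-2}$, which is definite on
$\Theta^\perp\subset NS(J)$. So it acts on $NS(J)$ through a finite group.

Let $\delta_1,\dots,\delta_{2g}$ be the usual basis of $H_1(C,\mathbb Z)$
lying over a chain of arcs joining roots of $P$, with
$\delta_i\cdot\delta_{i+1}=\pm1$. By the Picard--Lefschetz formula, the
monodromy group contains the transvections
$x\mapsto x+(x\cdot\delta_i)\delta_i$. View $h\in NS(J)$ as an alternating
form on $H_1(C,\QQ)$. It is fixed by a positive power of each transvection,
which means that
\[
(y\cdot\delta_i)\,h(x,\delta_i)=(x\cdot\delta_i)\,h(y,\delta_i)
\qquad\text{for all }x,y .
\]
Hence $h(x,\delta_i)=\lambda_i\,(x\cdot\delta_i)$ for some $\lambda_i\in\QQ$.
From $h(\delta_i,\delta_{i+1})=-h(\delta_{i+1},\delta_i)$ we get
$\lambda_{i+1}=\lambda_i$. So $h$ is a multiple of the intersection form.
\end{proof}

\subsection{Curves over $\QQ$}

Zarhin \cite{Z} proved that if $P\in\QQ[x]$ has degree $d\geq5$ and Galois
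group $S_d$ or $A_d$, then the Jacobian of $y^2=P(x)$ has endomorphism ring
$\mathbb Z$ over $\overline\QQ$. Its Picard number is then one. For $d\ge7$,
Theorem \ref{main} applies to such a curve with $k=\overline\QQ$, and $Z_t$ is
indecomposable for every point $t=(x,y)$ of $C$ with $x$ transcendental.

\end{document}
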